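\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[Sharp particle approximation of the BGK equation]{Sharp scaling and rate for a stochastic particle approximation of the BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C40. Secondary: 60K35, 82C22.}
\keywords{BGK equation, propagation of chaos, moderate interaction, optimal rate.}

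\begin{document}

\begin{abstract}
We study the system of $N$ particles on the $d$-dimensional torus considered by Butt\`a and Pulvirenti, in which a particle thermalizes at random times with the particles lying within a distance of order $\eps$. Convergence to the BGK equation was known when $\eps$ vanishes like a small negative power of $\log N$, with a logarithmic rate in the Wasserstein distance. We prove propagation of chaos, in a weighted total variation norm, whenever $\eps\to0$ and $N\eps^d\to\infty$, without smoothness assumptions on the initial datum. For data with two space derivatives the error is $O(\eps^2+(N\eps^d)^{-1})$. We also prove a matching lower bound for a class of smooth data. Hence the two conditions on $\eps$ cannot be weakened, and the best rate is $N^{-2/(d+2)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The BGK equation \cite{BGK} with unit collision frequency is
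\begin{equation}
\label{BGK}
\partial_t f+v\cdot\nabla_x f=\varrho_f M_{u_f,T_f}-f\,.
\end{equation}
The unknown $f=f(x,v,t)$ is a probability density in position and velocity,
\[
M_{u,T}(v)=\frac{1}{(2\pi T)^{d/2}}\exp\left(-\frac{|v-u|^2}{2T}\right)
\]
is the Maxwellian, and the density, mean velocity, and temperature are determined by
\[
\big(\varrho_f,\ \varrho_fu_f,\ \varrho_f(|u_f|^2+dT_f)\big)(x,t)=\int\!\rmd v\,f(x,v,t)\,(1,v,|v|^2)\,.
\]
It models a gas whose particles fly freely and, at rate one, take a new velocity from the local equilibrium.

In a system of $N$ particles the local equilibrium has to be estimated from the configuration. This is done by averaging over a region of size $\eps$, which contains about $N\eps^d$ particles. The average is local if $\eps\to0$, and one expects it to be accurate if $N\eps^d\to\infty$. The natural question is whether these two conditions suffice to obtain Eq.~\eqref{BGK}.

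A particle system of this kind was introduced by Butt\`a, Hauray, and Pulvirenti \cite{BHP}, with a strictly positive averaging function. Butt\`a and Pulvirenti \cite{BP} then treated compactly supported averaging functions, for which the interaction is truly local. Both papers compare the particles with a regularized equation, by a coupling whose constants grow exponentially in a power of $1/\eps$. The range must therefore shrink very slowly. The estimate obtained in \cite{BP} for the $j$-particle marginals, in the 2-Wasserstein distance, is
\begin{equation}
\label{old}
\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)^2\le Cj(\log N)^{-\mu}\quad\text{for}\quad\eps=(\log N)^{-\mu},
\end{equation}
with $\mu$ small. To our knowledge this is the best result available for the model. Among related works, Mustafa and Wennberg \cite{MW} derive a spatially homogeneous BGK equation from a Kac-type system, Butt\`a, Pulvirenti, and Simonella \cite{BPS} give a formal derivation from an inhomogeneous Kac model, and Diez \cite{D} obtains a BGK-type equation for a system of aligning agents with shrinking range.

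Here we answer the question for the system of \cite{BP}, with no change in the dynamics. We prove that chaos propagates, in a weighted total variation norm, whenever $\eps\to0$ and $N\eps^d\to\infty$. For smooth data the error is at most of order
\[
\eps^2+\frac1{N\eps^d}\,,
\]
and we show that neither term can be improved. Under the hypotheses of \cite{BP}, the choice $\eps=N^{-1/(d+2)}$ replaces the right-hand side of Eq.~\eqref{old} by $CjN^{-2/(d+2)}$.

The proof starts from a Duhamel formula for the averaged empirical fields. This device comes from the theory of moderately interacting diffusions, initiated by Oelschl\"ager \cite{O} and developed in semigroup form in \cite{FLO,ORT}; see \cite{PME} for a recent result on the porous medium equation in the whole range $N\eps^d\to\infty$. In our setting there is no diffusive smoothing, and the Maxwellian is singular where the empirical density or temperature vanishes. We deal with this by measuring the error in the fields quadratically where it is small and linearly where it is large, as in Huber's loss function \cite{H}. Where the error is small, the Maxwellian is smooth in its parameters. Where it is large, we only use that the Maxwellian has the same mass and energy as the particles from which it is built. No lower bound on the empirical density or temperature is needed.

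Two further ideas are borrowed. The weight $1+|v|^2$ is that of the $L^1$ stability estimates in \cite{PP,BHP}. The fact that the error in the marginals is the square of the size of the fluctuations is familiar for mean-field systems with smooth coefficients, see, e.g., the discussion in \cite{BJ}.

The paper is organized as follows. Section \ref{sec:2} contains the model and the statements. In Section \ref{sec:3} we write the equation for the empirical fields and state the basic estimate on them. After some lemmas, collected in Section \ref{sec:4}, the upper bounds are proved in Section \ref{sec:5}. The lower bound is proved in Section \ref{sec:6}.

\section{Notation and results}
\label{sec:2}

Let $d=2,3$ and let $\bb T^d$ be the torus of side one. We use the following notation.
\begin{itemize}
\item $\bar\varphi$ is a fixed bounded and even probability density on $\bb R^d$, vanishing for $|x|\ge\frac12$. For $\eps\in(0,1]$, the smearing function on $\bb T^d$ is
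\[
\varphi(x)=\eps^{-d}\bar\varphi(x/\eps)\,.
\]
This covers the smooth functions of \cite{BP}, as well as the normalized characteristic function of a ball.
\item $M_{u,0}$ is the Dirac mass at $u$.
\item $\omega(v)=1+|v|^2$. For a signed measure $\nu$ on $(\bb T^d\times\bb R^d)^j$,
\[
\|\nu\|_\omega=\int\!\rmd|\nu|\,\prod_{i=1}^j\omega(v_i)\,.
\]
The same symbol is used for measures in the velocity variable alone. Densities are identified with measures, and $\langle\nu,\Phi\rangle=\int\!\rmd\nu\,\Phi$.
\item $\|\cdot\|_p$ is the norm of $L^p(\bb T^d)$, and $*$ is the convolution in $x$.
\item $\mc W_2(\mu,\nu)^2$ is the infimum, over all couplings of $\mu$ and $\nu$, of the mean squared distance.
\end{itemize}

\subsection{The BGK equation}
\label{sec:2.1}

As in \cite{BHP,BP}, the initial datum is a probability density $f_0$ on $\bb T^d\times\bb R^d$ satisfying
\begin{equation}
\label{f0}
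a(v)\le f_0(x,v)\le C_1\rme^{-\alpha|v|^2},
\end{equation}
where $C_1,\alpha>0$ and $a\ge0$ is continuous and not identically zero. We rely on the following result of Perthame and Pulvirenti \cite[Theorem 3.1]{PP}; see \cite[Proposition 2.1]{BHP} for this formulation.

\begin{proposition}
\label{prop:bgk}
Assume Eq.~\eqref{f0}. There is a nonnegative solution of
\begin{equation}
\label{mild}
f(x,v,t)=\rme^{-t}f_0(x-vt,v)+\int_0^t\!\rmd s\,\rme^{-(t-s)}(\varrho_fM_{u_f,T_f})(x-v(t-s),v,s)
\end{equation}
such that, on every bounded time interval, $(1+|v|^q)f$ is bounded for every $q\in\bb N$, and $\varrho_f$, $1/\varrho_f$, $|u_f|$, $T_f$, $1/T_f$ are bounded. It is the only solution with these properties.
\end{proposition}

We measure the regularity of the datum by its second differences in space,
\begin{equation}
\label{beta}
\beta(\eps)=\sup_{|y|\le\eps}\|\Delta_yf_0\|_\omega\,,\qquad\Delta_yF(x)=F(x+y)+F(x-y)-2F(x)\,.
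\end{equation}
By continuity of translations in $L^1$, $\beta(\eps)\to0$ as $\eps\to0$ for every datum satisfying Eq.~\eqref{f0}. Moreover, $\beta(\eps)\le C\eps^2$ if $\omega D_x^2f_0\in L^1$. In \cite{BHP,BP}, the convergence to Eq.~\eqref{BGK} is proved under the additional hypothesis
\begin{equation}
\label{grad}
\sup_{x,v}\,(1+|v|^q)|\nabla_xf_0(x,v)|<\infty\quad\text{for some }q>d+2\,,
\end{equation}
which implies $\beta(\eps)\le C\eps$.

\subsection{The stochastic particle system}
\label{sec:2.2}

A configuration is $Z_N=(z_1,\dots,z_N)$, with $z_i=(x_i,v_i)\in\bb T^d\times\bb R^d$. Its empirical fields are defined by
\begin{equation}
\label{emp}
\big(\varrho_N,\ \varrho_Nu_N,\ \varrho_N(|u_N|^2+dT_N)\big)(x)=\frac1N\sum_{k=1}^N\varphi(x-x_k)\,(1,v_k,|v_k|^2)\,,
\end{equation}
with $u_N=0$ and $T_N=0$ where $\varrho_N=0$. Each particle has its own Poisson clock of rate one and moves freely between rings. When its clock rings, particle $i$ jumps to a state $\tilde z=(\tilde x,\tilde v)$ with law
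\begin{equation}
\label{Pi}
P_i(\rmd\tilde z)=\varphi(\tilde x-x_i)\,\rmd\tilde x\;M_{u_N(\tilde x),T_N(\tilde x)}(\rmd\tilde v)\,,
\end{equation}
the fields being those before the jump. The generator is thus
\[
\mc L_N\Phi(Z_N)=\sum_{i=1}^N\Big\{v_i\cdot\nabla_{x_i}\Phi(Z_N)+\int\!P_i(\rmd\tilde z)\,\big[\Phi(Z_N^{i,\tilde z})-\Phi(Z_N)\big]\Big\},
\]
where $Z_N^{i,\tilde z}$ is $Z_N$ with $\tilde z$ in place of $z_i$. This is the process of \cite[Section 2.2]{BP}.

We always assume that $Z_N(0)$ has law $f_0^{\otimes N}$. Then $Z_N(t)$ is exchangeable, and we write $f_j^N(t)$ for the law of $(z_1(t),\dots,z_j(t))$.

\subsection{Kinetic limit}
\label{sec:2.3}

Set
\begin{equation}
\label{sigma}
\sigma=\sigma(N,\eps)=\min\Big\{1,\frac1{N\eps^d}\Big\}.
\end{equation}
Our main result is the following.

\begin{theorem}
\label{teo:main}
Assume Eq.~\eqref{f0}. For every $\tau>0$ and $j\in\bb N$ there is $C_j=C_j(\tau,f_0,\bar\varphi)$ such that, for all $N\ge j$ and $\eps\in(0,1]$,
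\begin{equation}
\label{main}
\sup_{t\le\tau}\big\|f_j^N(t)-f(t)^{\otimes j}\big\|_\omega\le C_j\big(\beta(\eps)+\sigma\big)\,.
\end{equation}
In particular, the left-hand side vanishes whenever $\eps\to0$ and $N\eps^d\to\infty$. If $\omega D_x^2f_0\in L^1$ and $\eps=N^{-1/(d+2)}$, it is $O(N^{-2/(d+2)})$.
\end{theorem}

The next estimate has the same hypotheses on $f_0$, the same distance, and the same dependence on $j$ as Eq.~\eqref{old}.

\begin{theorem}
\label{teo:w2}
Assume Eqs.~\eqref{f0} and \eqref{grad}. For every $\tau>0$ there is $C=C(\tau,f_0,\bar\varphi)$ such that, for all $1\le j\le N$ and $\eps\in(0,1]$,
\begin{equation}
\label{w2}
\sup_{t\le\tau}\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)^2\le Cj\,(\eps^2+\sigma)\,.
\end{equation}
\end{theorem}

We state the lower bound in a weak distance. For probability measures on $\bb T^d\times\bb R^d$ with finite second moment, let
\[
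\mathsf d(\mu,\nu)=\sup\big\{\langle\mu-\nu,\Phi\rangle\colon\Phi\text{ locally Lipschitz},\ |\Phi|\le\omega,\ |\nabla_{x,v}\Phi|\le\sqrt\omega\big\}.
\]
From the definition and the Cauchy-Schwarz inequality,
\begin{equation}
\label{dcomp}
\mathsf d(\mu,\nu)\le\|\mu-\nu\|_\omega\,,\qquad\mathsf d(\mu,\nu)\le\big(\|\mu\|_\omega+\|\nu\|_\omega\big)^{1/2}\mc W_2(\mu,\nu)\,.
\end{equation}

\begin{theorem}
\label{teo:low}
Let $f_0(x,v)=\varrho_0(x)G(v)$, where $\varrho_0\in C^2(\bb T^d)$ is a positive nonconstant probability density, and $G$ is a centered Gaussian density whose covariance matrix is not a multiple of the identity. For every $\tau>0$ there is $c=c(\tau,f_0,\bar\varphi)>0$ such that, for all $N\ge1$ and $\eps\in(0,1]$,
\begin{equation}
\label{low}
\int_0^\tau\!\rmd t\;\mathsf d\big(f_1^N(t),f(t)\big)\ge c\,(\eps^2+\sigma)\,.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor}
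Let $f_0$ be as in Theorem \ref{teo:low} and $\tau>0$. For all $N\ge j$ and $\eps\in(0,1]$,
\begin{equation}
\label{two}
c\,(\eps^2+\sigma)\le\sup_{t\le\tau}\big\|f_j^N(t)-f(t)^{\otimes j}\big\|_\omega\le C_j(\eps^2+\sigma)\,.
\end{equation}
Moreover, along a sequence $\eps=\eps_N$, $f_1^N(t)$ converges weakly to $f(t)$ for every $t\in[0,\tau]$ if and only if $\eps_N\to0$ and $N\eps_N^d\to\infty$.
\end{corollary}

Since $\eps^2+\sigma\ge N^{-2/(d+2)}$ for every $\eps$, no choice of the range gives a better rate for these data than the one in Theorem \ref{teo:main}. This optimality concerns the norm $\|\cdot\|_\omega$ and the distance $\mathsf d$; we do not claim it for Eq.~\eqref{w2}. As in \cite{BHP,BP}, the time horizon is finite and the collision frequency is constant.

\section{Reformulation of the problem}
\label{sec:3}

From now on $\tau$ is fixed and $t\in[0,\tau]$. The letters $C,c$ stand for positive constants which depend only on $\tau$, $f_0$, and $\bar\varphi$, and may vary between occurrences. Any further dependence is shown by a subscript.

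\subsection{The conserved fields}
\label{sec:3.1}

Let $\psi(v)=(1,v,|v|^2)$, so that $|\psi|\le\omega$, and set
\[
m_N(x,t)=\frac1N\sum_{k=1}^N\varphi(x-x_k(t))\,\psi(v_k(t))\,,\qquad m_f(x,t)=\int\!\rmd v\,f(x,v,t)\psi(v)\,.
\]
These fields take values in the cone
\[
\mc C=\{m=(\varrho,p,e)\in\bb R\times\bb R^d\times\bb R\colon\varrho>0,\ e\ge|p|^2/\varrho\}\cup\{0\}\,.
\]
For $m\in\mc C$ we define $u$ and $T$ by $p=\varrho u$ and $e=\varrho(|u|^2+dT)$, with $u=0$, $T=0$ if $m=0$. Bars and primes on $m$ carry over to $\varrho,p,e,u,T$. We write $\mc M(m)=\varrho M_{u,T}$, which is a measure on $\bb R^d$. Note that
\begin{equation}
\label{Mnorm}
|m|\le\varrho+e=\|\mc M(m)\|_\omega\le2|m|\,.
\end{equation}
Averaging Eq.~\eqref{Pi} over $i$ gives the identity
\begin{equation}
\label{gain}
\frac1N\sum_{i=1}^NP_i(\rmd x\,\rmd v)=\rmd x\,\mc M(m_N(x))(\rmd v)\,.
\end{equation}
So the gain terms of the particle system and of Eq.~\eqref{BGK} are the same function of the respective fields.

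\subsection{The equation for the error}
\label{sec:3.2}

Let $X_t=m_N(\cdot,t)-m_f(\cdot,t)$. For fixed $(x,t)$ and $s\in[0,t]$, define
\[
\phi^{x,t}_s(y,w)=\rme^{-(t-s)}\varphi\big(x-y-(t-s)w\big)\psi(w)\,.
\]
Then $m_N(x,t)=N^{-1}\sum_i\phi^{x,t}_t(z_i(t))$. Between two jumps of particle $i$, both $x_i(s)+(t-s)v_i(s)$ and $v_i(s)$ are constant. Hence $s\mapsto\phi^{x,t}_s(z_i(s))$ equals its own derivative there, whatever the regularity of $\varphi$. The compensator of its jumps has density $\langle P_i,\phi^{x,t}_s\rangle-\phi^{x,t}_s(z_i(s))$. Adding the two contributions and using Eq.~\eqref{gain},
\[
m_N(x,t)=\frac1N\sum_{i=1}^N\phi^{x,t}_0(z_i(0))+\int_0^t\!\rmd s\int\!\rmd y\,\big\langle\mc M(m_N(y,s)),\phi^{x,t}_s(y,\cdot)\big\rangle+\eta_t(x)\,,
\]
where $\eta_t(x)$ is the compensated sum of the jumps of $N^{-1}\sum_i\phi^{x,t}_s(z_i(s))$ in $[0,t]$. The required integrability follows from Lemma \ref{lem:mom} below.

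By Eq.~\eqref{mild}, $\varphi*m_f$ is given by the same formula, with $\langle f_0,\phi_0^{x,t}\rangle$ as first term, $m_f$ in place of $m_N$ in the integral, and without $\eta_t$. Therefore
\begin{equation}
\label{dec}
X_t=B_t+\zeta_t+\eta_t+\Gamma_t\,,
\end{equation}
where
\begin{align*}
B_t&=\varphi*m_f(\cdot,t)-m_f(\cdot,t)\,,\\
\zeta_t(x)&=\frac1N\sum_{i=1}^N\big[\phi^{x,t}_0(z_i(0))-\langle f_0,\phi^{x,t}_0\rangle\big],\\
\Gamma_t(x)&=\int_0^t\!\rmd s\int\!\rmd y\,\big\langle\mc M(m_N(y,s))-\mc M(m_f(y,s)),\phi^{x,t}_s(y,\cdot)\big\rangle\,.
\end{align*}

\subsection{Estimating the distance between the fields}
\label{sec:3.3}

For $X\in\bb R^{d+2}$ and $F\colon\bb T^d\to\bb R^{d+2}$, let
\[
h(X)=\min\{|X|,|X|^2\}\,,\qquad H(F)=\int\!\rmd x\,h(F(x))\,.
\]
The function $h$ increases with $|X|$, and $h(\lambda X)\le\lambda^2h(X)$ for $\lambda\ge1$. Consequently,
\begin{equation}
\label{H}
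H(F+F')\le4H(F)+4H(F')\,,\qquad H(F)\le\min\{\|F\|_1,\|F\|_2^2\}\,.
\end{equation}
All three theorems rest on the next estimate. Its second part is needed only for the lower bound.

\begin{proposition}
\label{prop:key}
Assume Eq.~\eqref{f0} and let $b=\sup_{t\le\tau}H(B_t)$. For all $N\ge1$, $\eps\in(0,1]$, and $t\in[0,\tau]$,
\begin{equation}
\label{key}
\bb EH(X_t)\le C(\sigma+b)\,,\qquad\bb EH(X_t-\zeta_t)\le C(t\sigma+b)\,.
\end{equation}
\end{proposition}

\section{Preliminary estimates}
\label{sec:4}

The interior $\mc C^\circ=\{\varrho>0,\ T>0\}$ of $\mc C$ is convex, because $|p|^2/\varrho$ is a convex function. By Proposition \ref{prop:bgk}, there is therefore a compact convex set $K\subset\mc C^\circ$ containing $m_f(x,t)$ for all $x$ and $t\le\tau$. Fix $\delta\in(0,1]$ such that the closed $\delta$-neighborhood $K_\delta$ of $K$ is contained in $\mc C^\circ$. On $\mc C^\circ$ the density $\mc M(m)(v)$ is smooth in $m$, and
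\begin{equation}
\label{gamma}
\sum_{k=0}^2|D^k\mc M(m)(v)|\le\gamma(v):=C\rme^{-c|v|^2}\qquad\forall\,m\in K_\delta\,,
\end{equation}
where $D$ is the derivative with respect to $m$. Since $\mc M$ is homogeneous of degree one,
\begin{equation}
\label{euler}
D\mc M(m)\,m=\mc M(m)\qquad\forall\,m\in\mc C^\circ.
\end{equation}
We also set
\[
\mc D(m,\bar m)=|u-\bar u|^2+d\big(\sqrt T-\sqrt{\bar T}\big)^2.
\]

\begin{lemma}
\label{lem:max}
Let $\bar m\in K$ and $m\in\mc C$. If $|m-\bar m|>\delta$, then
\begin{equation}
\label{far}
1+|m|+\|\mc M(m)-\mc M(\bar m)\|_\omega\le Ch(m-\bar m)\,.
\end{equation}
In all cases,
\begin{align}
\label{taylor}
\|\mc M(m)-D\mc M(\bar m)\,m\|_\omega&\le Ch(m-\bar m)\,,\\
\label{rhoD}
\varrho\,\mc D(m,\bar m)&\le C\min\{h(m-\bar m),|m|\}\,.
\end{align}
\end{lemma}

\begin{proof}
If $|m-\bar m|>\delta$, then $h(m-\bar m)\ge\delta|m-\bar m|$ and $1+|m|\le C|m-\bar m|$. Together with Eq.~\eqref{Mnorm}, this proves Eq.~\eqref{far}.

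The left-hand sides of Eqs.~\eqref{taylor} and \eqref{rhoD} are at most $C|m|$ for every $m\in\mc C$. For the former this follows from Eqs.~\eqref{Mnorm} and \eqref{gamma}, and for the latter from $\varrho\mc D(m,\bar m)\le2e+C\varrho$. By Eq.~\eqref{far}, only the case $|m-\bar m|\le\delta$ remains. There $h(m-\bar m)=|m-\bar m|^2$, and the segment from $\bar m$ to $m$ lies in $K_\delta$. So Eq.~\eqref{taylor} follows from Taylor's formula and Eqs.~\eqref{gamma} and \eqref{euler}, while Eq.~\eqref{rhoD} holds because $u$ and $\sqrt T$ are Lipschitz on $K_\delta$.
\end{proof}

\begin{lemma}
\label{lem:mom}
Let $W_k=N^{-1}\sum_i\omega(v_i)^k$ and $\bar w=\|f_0\|_\omega$. For every $k\in\bb N$, at every time $t\le\tau$,
\begin{equation}
\label{mom}
\bb E\,\omega(v_1)^k+\bb E\langle P_1,\omega^k\rangle\le C_k\,,
\end{equation}
and
\begin{equation}
\label{energy}
\bb E(W_1-\bar w)^4\le CN^{-2}.
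\end{equation}
\end{lemma}

\begin{proof}
Where $\varrho_N(x)>0$, introduce the weights
\begin{equation}
\label{weights}
\pi_l(x)=\frac{\varphi(x-x_l)}{N\varrho_N(x)}\,,\qquad\sum_{l=1}^N\pi_l(x)=1\,.
\end{equation}
Then $1+|u_N|^2+dT_N=\sum_l\pi_l\,\omega(v_l)$. Gaussian moments satisfy $\langle M_{u,T},\omega^k\rangle\le c_k(1+|u|^2+dT)^k$. Hence, by Eq.~\eqref{gain} and Jensen's inequality,
\begin{equation}
\label{jensen}
\frac1N\sum_i\langle P_i,\omega^k\rangle\le c_k\int\!\rmd x\,\varrho_N(x)\sum_l\pi_l(x)\,\omega(v_l)^k=c_kW_k\,.
\end{equation}
Thus each jump of the system multiplies the expectation of $W_k$ by at most $1+c_k/N$, conditionally on the jump times. The number of jumps in $[0,t]$ is Poisson with mean $Nt$, and $W_k$ is constant between jumps. So $\bb EW_k(t)\le\rme^{c_kt}\,\bb EW_k(0)$. With Eq.~\eqref{jensen} and exchangeability, this gives Eq.~\eqref{mom}.

Let $Y=W_1-\bar w$. A jump of particle $i$ adds $a_i/N$ to $Y$, where $a_i=\omega(\tilde v)-\omega(v_i)$. By Eqs.~\eqref{Mnorm} and \eqref{gain}, $\sum_i\langle P_i,a_i\rangle=0$. Using $(Y+y)^4-Y^4-4Y^3y\le C(Y^2y^2+y^4)$ and then Eq.~\eqref{mom},
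\[
\frac{\rmd}{\rmd t}\bb EY^4\le C\,\bb E\Big\langle P_1,\frac{Y^2a_1^2}N+\frac{a_1^4}{N^3}\Big\rangle\le C\,\bb EY^4+\frac C{N^2}\bb E\langle P_1,a_1^4\rangle\le C\,\bb EY^4+\frac C{N^2}\,.
\]
At time zero $\bb EY^4\le CN^{-2}$ by independence, so Gr\"onwall's inequality yields Eq.~\eqref{energy}.
\end{proof}

\begin{lemma}
\label{lem:bias}
We have
\begin{equation}
\label{bias}
b\le\sup_{t\le\tau}\|B_t\|_1\le C\beta(\eps)\,.
\end{equation}
If Eq.~\eqref{grad} holds, then $m_f$, $u_f$, and $\sqrt{T_f}$ are Lipschitz in $x$, uniformly in $t\le\tau$, and $b\le C\eps^2$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{mild},
\begin{equation}
\label{mf}
\begin{split}
m_f(x,t)&=\rme^{-t}\int\!\rmd v\,\psi(v)f_0(x-vt,v)\\
&\quad+\int_0^t\!\rmd s\,\rme^{-(t-s)}\int\!\rmd v\,\psi(v)\,\mc M\big(m_f(x-v(t-s),s)\big)(v)\,.
\end{split}
\end{equation}
For $m,m_+,m_-\in K$, Taylor's formula and Eq.~\eqref{gamma} give, pointwise in $v$,
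\[
|\mc M(m_+)+\mc M(m_-)-2\mc M(m)|\le\gamma\Big(|m_++m_--2m|+\sum_\pm|m_\pm-m|^2\Big).
\]
To handle the quadratic terms we use the boundedness of $m_f$,
\[
\|m_f(\cdot\pm y,s)-m_f(\cdot,s)\|_2^2=-\int\!\rmd x\,m_f(x,s)\cdot\Delta_ym_f(x,s)\le C\|\Delta_ym_f(s)\|_1\,.
\]
Applying $\Delta_y$ to Eq.~\eqref{mf} and integrating in $x$, we get
\[
\|\Delta_ym_f(t)\|_1\le\|\Delta_yf_0\|_\omega+C\int_0^t\!\rmd s\,\|\Delta_ym_f(s)\|_1\,,
\]
whence $\|\Delta_ym_f(t)\|_1\le C\|\Delta_yf_0\|_\omega$. As $\varphi$ is even, $B_t=\frac12\int\!\rmd y\,\varphi(y)\Delta_ym_f(t)$, and Eq.~\eqref{bias} follows.

Now assume Eq.~\eqref{grad} and let $L_y(t)=\sup_x|m_f(x+y,t)-m_f(x,t)|$. Eqs.~\eqref{mf} and \eqref{gamma} give $L_y(t)\le C|y|+C\int_0^t\rmd s\,L_y(s)$, so that $L_y(t)\le C|y|$. The Lipschitz bound passes to $u_f$ and $\sqrt{T_f}$, since $u$ and $\sqrt T$ are Lipschitz on $K$. Finally, $H(B_t)\le\|B_t\|_\infty^2\le C\eps^2$.
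\end{proof}

\section{Proofs of the upper bounds}
\label{sec:5}

We first estimate the terms in Eq.~\eqref{dec}, and then pass from the fields to the marginals.

\subsection{Upper bound on \texorpdfstring{$\zeta_t$ and $\eta_t$}{the noise}}
\label{sec:5.1}

For all $(y,w)$,
\begin{equation}
\label{phi}
\int\!\rmd x\,|\phi_s^{x,t}(y,w)|\le\omega(w)\,,\qquad\int\!\rmd x\,|\phi_s^{x,t}(y,w)|^2\le C\eps^{-d}\omega(w)^2.
\end{equation}
Since $\zeta_t(x)$ is the mean of $N$ centered i.i.d.\ variables, it follows that $\bb E\|\zeta_t\|_1\le C$ and $\bb E\|\zeta_t\|_2^2\le C/(N\eps^d)$.

Distinct particles almost surely never jump at the same time. By the first and second moment formulas for compensated sums, and by exchangeability,
\begin{align*}
\bb E|\eta_t(x)|&\le2\int_0^t\!\rmd s\,\bb E\int\!P_1(\rmd\tilde z)\,\big|\phi_s^{x,t}(\tilde z)-\phi_s^{x,t}(z_1(s))\big|\,,\\
\bb E|\eta_t(x)|^2&=\frac1N\int_0^t\!\rmd s\,\bb E\int\!P_1(\rmd\tilde z)\,\big|\phi_s^{x,t}(\tilde z)-\phi_s^{x,t}(z_1(s))\big|^2,
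\end{align*}
with $P_1$ evaluated at $Z_N(s)$. Integrating in $x$ and using Eqs.~\eqref{phi} and \eqref{mom}, we find $\bb E\|\eta_t\|_1\le Ct$ and $\bb E\|\eta_t\|_2^2\le Ct/(N\eps^d)$. By Eq.~\eqref{H},
\begin{equation}
\label{noise}
\bb EH(\zeta_t)\le C\sigma\,,\qquad\bb EH(\eta_t)\le Ct\sigma\,.
\end{equation}

\subsection{Upper bound on \texorpdfstring{$\Gamma_t$}{the drift} and proof of Proposition \ref{prop:key}}
\label{sec:5.2}

Write $\Gamma_t=\Gamma_t'+\Gamma_t''$, where the integration in $(y,s)$ is restricted to $|X_s(y)|\le\delta$ in $\Gamma'_t$ and to $|X_s(y)|>\delta$ in $\Gamma''_t$. Let $F_s=|X_s|\id_{\{|X_s|\le\delta\}}$, so that $\|F_s\|_2^2\le H(X_s)$. By Eq.~\eqref{gamma},
\[
|\Gamma_t'(x)|\le\int_0^t\!\rmd s\int\!\rmd w\,\omega(w)\gamma(w)\,(\varphi*F_s)\big(x-(t-s)w\big)\,.
\]
Translations and the convolution with $\varphi$ do not increase the $L^2$ norm. By the Minkowski and Cauchy-Schwarz inequalities,
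\[
\|\Gamma_t'\|_2^2\le C\Big(\int_0^t\!\rmd s\,\|F_s\|_2\Big)^2\le C\int_0^t\!\rmd s\,H(X_s)\,.
\]
For the other part, Eqs.~\eqref{phi} and \eqref{far} give
\[
\|\Gamma_t''\|_1\le\int_0^t\!\rmd s\int_{|X_s(y)|>\delta}\!\rmd y\,\|\mc M(m_N(y,s))-\mc M(m_f(y,s))\|_\omega\le C\int_0^t\!\rmd s\,H(X_s)\,.
\]
Hence $H(\Gamma_t)\le C\int_0^t\rmd s\,H(X_s)$ by Eq.~\eqref{H}. From Eqs.~\eqref{dec} and \eqref{noise} we then obtain
\begin{align*}
\bb EH(X_t)&\le C(\sigma+b)+C\int_0^t\!\rmd s\,\bb EH(X_s)\,,\\
\bb EH(X_t-\zeta_t)&\le C(t\sigma+b)+C\int_0^t\!\rmd s\,\bb EH(X_s)\,.
\end{align*}
The function $\bb EH(X_t)$ is bounded, because $W_1\ge1$ and
\begin{equation}
\label{HW}
H(X_t)\le\|m_N(t)\|_1+\|m_f(t)\|_1\le CW_1(t)\,.
\end{equation}
Gr\"onwall's inequality gives the first bound in Eq.~\eqref{key}. Inserting it in the last integral gives the second. \qed

\subsection{Proof of Theorem \ref{teo:main}}
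\label{sec:5.3}

We show that $f_j^N$ and $f^{\otimes j}$ solve the same linear equation, up to small source terms.

Let $S(t)$ be the free streaming of measures on $(\bb T^d\times\bb R^d)^j$. It preserves $\|\cdot\|_\omega$. The computation of Section \ref{sec:3.2}, applied to a bounded test function of $j$ particles, gives
\begin{equation}
\label{hier}
f_j^N(t)=\rme^{-jt}S(t)f_0^{\otimes j}+\sum_{i=1}^j\int_0^t\!\rmd s\,\rme^{-j(t-s)}S(t-s)\,\mc G_i(s)\,,
\end{equation}
where
\[
\mc G_i=\bb E\big[\delta_{z_1}\otimes\dots\otimes\delta_{z_{i-1}}\otimes P_i\otimes\delta_{z_{i+1}}\otimes\dots\otimes\delta_{z_j}\big].
\]
By Eq.~\eqref{mild} and the Leibniz rule along characteristics, $f^{\otimes j}$ satisfies Eq.~\eqref{hier} with $\mc G_i$ replaced by
\[
\bar{\mc G}_i=f^{\otimes(i-1)}\otimes\mc M(m_f)\otimes f^{\otimes(j-i)}.
\]

Fix a time $s\le\tau$, which we drop from the notation. Define a linear operator on one-particle measures by
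\[
(\Lambda\nu)(x,v)=D\mc M(m_f(x))(v)\int\!\nu(\rmd y\,\rmd w)\,\varphi(x-y)\psi(w)\,.
\]
By Eq.~\eqref{gamma}, $\|\Lambda\delta_{(y,w)}\|_\omega\le C\omega(w)$. So, if $\Lambda_i$ denotes $\Lambda$ acting on the $i$-th variable of a $j$-particle measure,
\begin{equation}
\label{Lam}
\|\Lambda_i\nu\|_\omega\le C\|\nu\|_\omega\,.
\end{equation}
By Eq.~\eqref{euler}, $\Lambda f-\mc M(m_f)=D\mc M(m_f)B$. Hence Lemma \ref{lem:bias} gives
\begin{equation}
\label{err1}
\|\bar{\mc G}_i-\Lambda_if^{\otimes j}\|_\omega\le C_j\beta(\eps)\,.
\end{equation}
We claim that
\begin{equation}
\label{err2}
\|\mc G_i-\Lambda_if_j^N\|_\omega\le C_j(\sigma+b)\,.
\end{equation}

By symmetry we may take $i=j$. With $\mc R_k=P_k-\Lambda\delta_{z_k}$, we have
\[
\mc G_j-\Lambda_jf_j^N=\bb E\big[\delta_{z_1}\otimes\dots\otimes\delta_{z_{j-1}}\otimes\mc R_j\big].
\]
Exchanging particles $j$ and $k\ge j$ changes neither $z_1,\dots,z_{j-1}$ nor the empirical fields. In this expectation we can therefore replace $\mc R_j$ by
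\[
\frac1{N-j+1}\sum_{k\ge j}\mc R_k=\frac N{N-j+1}\Big(\frac1N\sum_{k=1}^N\mc R_k-\frac1N\sum_{k<j}\mc R_k\Big).
\]
The prefactor $N/(N-j+1)$ is at most $j$. By Eqs.~\eqref{gain} and \eqref{taylor},
\[
\Big\|\frac1N\sum_{k=1}^N\mc R_k\Big\|_\omega=\int\!\rmd x\,\big\|\mc M(m_N(x))-D\mc M(m_f(x))\,m_N(x)\big\|_\omega\le CH(X)\,.
\]
Thus, setting $\Omega=\prod_{l<j}\omega(v_l)$,
\begin{equation}
\label{err3}
\|\mc G_j-\Lambda_jf_j^N\|_\omega\le Cj\,\bb E[\Omega H(X)]+\frac jN\sum_{k<j}\bb E\big[\Omega\|\mc R_k\|_\omega\big].
\end{equation}
Since $\|\mc R_k\|_\omega\le\langle P_k,\omega\rangle+C\omega(v_k)$, H\"older's inequality and Eq.~\eqref{mom} bound the last term by $C_j/N$.

In the first term, $H(X)$ is a symmetric function of the particles. So $\Omega$ can be replaced by its average over all sets of $j-1$ distinct indices, and this average is at most $W_1^{j-1}$ by Maclaurin's inequality. We split according to whether $W_1\le\bar w+1$, and use Eq.~\eqref{HW} on the complementary event,
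\begin{align*}
\bb E[\Omega H(X)]&\le(\bar w+1)^{j-1}\bb EH(X)+C\,\bb E\big[W_1^j\id_{\{W_1>\bar w+1\}}\big]\\
&\le C_j\,\bb EH(X)+C\,(\bb EW_{2j})^{1/2}\big(\bb E(W_1-\bar w)^4\big)^{1/2}\le C_j\Big(\sigma+b+\frac1N\Big).
\end{align*}
The last step uses Proposition \ref{prop:key} and Lemma \ref{lem:mom}. As $1/N\le\sigma$, Eq.~\eqref{err2} follows from Eq.~\eqref{err3}.

We now subtract the two Duhamel formulas. By Eqs.~\eqref{Lam}, \eqref{err1}, \eqref{err2}, and \eqref{bias},
\[
\|f_j^N(t)-f(t)^{\otimes j}\|_\omega\le C_j\big(\beta(\eps)+\sigma\big)+Cj\int_0^t\!\rmd s\,\|f_j^N(s)-f(s)^{\otimes j}\|_\omega\,.
\]
The left-hand side is bounded on $[0,\tau]$ by Eq.~\eqref{mom}, so Gr\"onwall's inequality proves Eq.~\eqref{main}. \qed

\subsection{Proof of Theorem \ref{teo:w2}}
\label{sec:5.4}

We couple the Maxwellians as in \cite{BHP,BP}, but compare the particles directly with the process associated with Eq.~\eqref{BGK}.

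Let $(y_i,w_i)$ start from $z_i(0)$ and move freely between the rings of the $i$-th clock. At each ring, draw a displacement $\xi$ with density $\varphi$ and a standard Gaussian vector $\mathsf g$, independent of each other and of the past, and set
\begin{align*}
(x_i,v_i)&\to\big(x_i+\xi,\ u_N(x_i+\xi)+\sqrt{T_N(x_i+\xi)}\,\mathsf g\big)\,,\\
(y_i,w_i)&\to\big(y_i,\ u_f(y_i,t)+\sqrt{T_f(y_i,t)}\,\mathsf g\big)\,.
\end{align*}
The first line realizes the particle system. The processes $(y_i,w_i)$ are i.i.d., and their law $\nu(t)$, whose space marginal we call $\varrho_\nu$, solves the mild form of
\[
\partial_t\nu+v\cdot\nabla_x\nu=\varrho_\nu M_{u_f,T_f}-\nu\,,\qquad\nu(0)=f_0\,.
\]
The right-hand side is linear in $\nu$ and bounded in total variation. The solution is therefore unique, and $\nu(t)=f(t)$.

Let $\Xi(t)\in\bb R^d$ be $\int_0^t\rmd s\,(v_1-w_1)$ plus the sum of the displacements of particle $1$ up to time $t$. The distance between $x_1$ and $y_1$ on the torus is at most $|\Xi|$. By exchangeability,
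\[
\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)^2\le jI(t)\,,\qquad I=\bb E\big[|\Xi|^2+|v_1-w_1|^2\big].
\]
The function $I$ is finite by Lemma \ref{lem:mom}, and $I(0)=0$. Since $\xi$ is centered and $|\xi|\le\eps$,
\[
\dot I\le I+\eps^2+\bb E\int\!\rmd x\,\varphi(x-x_1)\,\mc D\big(m_N(x),m_f(y_1)\big)\,.
\]
When $\varphi(x-x_1)>0$, the Lipschitz bounds of Lemma \ref{lem:bias} give
\[
\mc D\big(m_N(x),m_f(y_1)\big)\le2\mc D\big(m_N(x),m_f(x)\big)+C\big(\eps^2+|\Xi|^2\big)\,.
\]
Moreover, by exchangeability, Eq.~\eqref{rhoD}, Proposition \ref{prop:key}, and $b\le C\eps^2$,
\[
\bb E\int\!\rmd x\,\varphi(x-x_1)\,\mc D(m_N,m_f)=\bb E\int\!\rmd x\,\varrho_N\,\mc D(m_N,m_f)\le C\,\bb EH(X_t)\le C(\eps^2+\sigma)\,.
\]
Hence $\dot I\le CI+C(\eps^2+\sigma)$, and Eq.~\eqref{w2} follows. \qed

\section{The lower bound and conclusion}
\label{sec:6}

In this section $f_0=\varrho_0G$ is as in Theorem \ref{teo:low}. It satisfies Eqs.~\eqref{f0} and \eqref{grad}, and $\beta(\eps)\le C\eps^2$. In particular, $b\le\sup_t\|B_t\|_1\le C\eps^2$.

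The two terms in Eq.~\eqref{low} have different origins. The jumps in position add a diffusion of order $\eps^2$ to the continuity equation. The fluctuations of $u_N$ pass a fraction of order $\sigma$ of the anisotropy of the velocities to the outgoing particle, whereas a BGK jump erases it.

To quantify the second effect, let $\Sigma$ be the covariance matrix of $G$, let $A\ne0$ be its traceless part, and let $\chi(v)=v\cdot Av$. Then
\begin{equation}
\label{chi}
\langle M_{u,T},\chi\rangle=\chi(u)\,,\qquad\langle G,\chi\rangle=\tr A^2>0\,.
\end{equation}
For $m\in\mc C$ and $\bar m\in K$, define
\[
r(m,\bar m)=\varrho\,\chi(u-\bar u)\,,\qquad Q(t)=\bb E\int\!\rmd x\,r\big(m_N(x,t),m_f(x,t)\big)\,.
\]
We will compute $Q(0)$ and compare $Q(t)$ with it for small $t$. The comparison uses the following deterministic bound.

\begin{lemma}
\label{lem:r}
There are $C$ and $\lambda_0\in(0,1)$ with the following property. Let $R\ge1$, $\lambda\in(0,\lambda_0]$, $m,m'\in\mc C$, and $\bar m,\bar m'\in K$ with $|\bar m-\bar m'|\le\lambda$. Set $X=m-\bar m$ and $X'=m'-\bar m'$. Then
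\[
|r(m,\bar m)-r(m',\bar m')|\le C\Big(\lambda^{-2}h(X-X')+R\lambda^{1/3}h(X')+e'\id_{\{e'>R\varrho'\}}\Big).
\]
\end{lemma}

\begin{proof}
Call the two values $r$ and $r'$. By Eq.~\eqref{rhoD},
\begin{equation}
\label{rb}
|r|\le C\min\{h(X),|m|\}\,,\qquad|r'|\le C\min\{h(X'),|m'|\}\,.
\end{equation}
If $|X-X'|\ge\lambda|X'|$, then $|X|$ and $|X'|$ are at most $2\lambda^{-1}|X-X'|$. In this case $|r|+|r'|\le C\lambda^{-2}h(X-X')$, and we are done.

Assume then $|X-X'|<\lambda|X'|$, and put $L=1+|m'|$. We have
\[
1+|X'|\le CL\,,\qquad|m-m'|\le\lambda(1+|X'|)\le C\lambda L\,.
\]

Suppose first that $\varrho'\ge\lambda^{1/3}L$. If $\lambda_0$ is small, then also $\varrho\ge\frac12\lambda^{1/3}L$. We write $r=\chi(J)/\varrho$, where $J=p-\varrho\bar u=(p-\bar p)-(\varrho-\bar\varrho)\bar u$, and likewise $r'=\chi(J')/\varrho'$. Since $|\bar u-\bar u'|\le C\lambda$, we have $|J|+|J'|\le C|X'|$ and $|J-J'|\le C\lambda|X'|$. Therefore
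\[
|r-r'|\le\frac{C\lambda|X'|^2}{\varrho}+\frac{C\lambda L|X'|^2}{\varrho\varrho'}\le C\lambda^{1/3}\frac{|X'|^2}{1+|X'|}\le C\lambda^{1/3}h(X')\,.
\]

Suppose finally that $\varrho'<\lambda^{1/3}L$. If $\lambda_0$ is small, this forces $m'\notin K_\delta$, so that $L\le Ch(X')$ by Eq.~\eqref{far}. By Eqs.~\eqref{rb} and \eqref{Mnorm},
\[
|r|+|r'|\le C(\varrho'+e'+\lambda L)\le C\Big((1+R)\varrho'+\lambda L+e'\id_{\{e'>R\varrho'\}}\Big).
\]
Since $(1+R)\varrho'+\lambda L\le3R\lambda^{1/3}L\le CR\lambda^{1/3}h(X')$, the proof is complete.
\end{proof}

\begin{lemma}
\label{lem:Q}
There is $t_0\in(0,\tau]$, independent of $N$ and $\eps$, such that
\[
Q(t)\ge c\sigma-C\eps^2\qquad\forall\,t\in[0,t_0]\,.
\]
\end{lemma}

\begin{proof}
\textit{The initial time.} At $t=0$ we have $u_f=0$, and the velocities are i.i.d., centered, and independent of the positions. With the weights of Eq.~\eqref{weights}, $u_N=\sum_l\pi_lv_l$. Conditioning on the positions and using Eq.~\eqref{chi}, we find $Q(0)=\Pi\tr A^2$, where
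\[
\Pi=\bb E\int\!\rmd x\,\varrho_N\sum_l\pi_l^2=\bb E\int\!\rmd x\,\frac{\varphi(x-x_1)^2}{\sum_l\varphi(x-x_l)}\,,
\]
and the integrands are zero where $\varrho_N=0$. We bound the term $l=1$ in the denominator by $\|\varphi\|_\infty$ and apply Jensen's inequality in $x_2,\dots,x_N$. This gives
\begin{equation}
\label{Pilow}
\Pi\ge\frac{\|\varphi\|_2^2}{\|\varphi\|_\infty+N\|\varrho_0\|_\infty}\ge\frac c{1+N\eps^d}\ge c\sigma\,.
\end{equation}

Let $e_N$ be the last component of $m_N$ and $\theta=e_N/\varrho_N=\sum_l\pi_l|v_l|^2$. Given the positions, $\theta$ has mean $\tr\Sigma$ and variance $C\sum_l\pi_l^2$. If $R\ge2\tr\Sigma$, then $\theta\id_{\{\theta>R\}}\le4(\theta-\tr\Sigma)^2/R$. So, at time zero,
\begin{equation}
\label{tail}
\bb E\int\!\rmd x\,e_N\id_{\{e_N>R\varrho_N\}}\le\frac CR\,\Pi\,.
\end{equation}

\smallskip
\noindent\textit{Coupling time $t$ with the initial time.} Fix $t$. The points $z_i^t=(x_i(0)+tv_i(0),v_i(0))$ are i.i.d.\ with density $S(t)f_0=\varrho_0(x-tv)G(v)$. Enlarge the probability space so as to carry points $\hat z_i=(\hat x_i,\hat v_i)$ such that the pairs $(z_i^t,\hat z_i)$ are i.i.d.\ maximal couplings of $S(t)f_0$ and $f_0$. Then
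\begin{equation}
\label{maxc}
\bb E\Big[\big(\omega(v_i(0))^2+\omega(\hat v_i)^2\big)\id_{\{z_i^t\ne\hat z_i\}}\Big]=\int\!\rmd x\,\rmd v\,\omega^2\,|S(t)f_0-f_0|\le Ct\,.
\end{equation}
Let $\hat m(x)=N^{-1}\sum_i\varphi(x-\hat x_i)\psi(\hat v_i)$ and $\hat X=\hat m-m_f(0)$. They have the laws of $m_N(0)$ and $X_0$, respectively. We can write
\[
X_t-\hat X=(X_t-\zeta_t)-B_0+\frac1N\sum_{i=1}^N(U_i-\bb EU_i)\,,
\]
where
\[
U_i(x)=\rme^{-t}\varphi\big(x-x_i(0)-tv_i(0)\big)\psi(v_i(0))-\varphi(x-\hat x_i)\psi(\hat v_i)\,.
\]
The $U_i$ are i.i.d., and $|U_i(x)|\le t\varphi(x-\hat x_i)\omega(\hat v_i)$ when $z_i^t=\hat z_i$. By Eq.~\eqref{maxc}, $\bb E\|U_i\|_1\le Ct$ and $\bb E\|U_i\|_2^2\le Ct\eps^{-d}$. As in Section \ref{sec:5.1}, this implies $\bb EH\big(N^{-1}\sum_i(U_i-\bb EU_i)\big)\le Ct\sigma$. Proposition \ref{prop:key} now yields
\begin{equation}
\label{hat}
\bb EH(X_t-\hat X)\le C(t\sigma+\eps^2)\,,\qquad\bb EH(\hat X)\le C(\sigma+\eps^2)\,.
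\end{equation}

\smallskip
\noindent\textit{Choice of the parameters.} For the present datum, Eq.~\eqref{mf} gives $|m_f(x,t)-m_f(x,0)|\le C't$ for some constant $C'$. If $C't\le\lambda\le\lambda_0$ and $R\ge\max\{1,2\tr\Sigma\}$, we apply Lemma \ref{lem:r} at each $x$, with
\[
(m,\bar m)=(m_N(x,t),m_f(x,t))\,,\qquad(m',\bar m')=(\hat m(x),m_f(x,0))\,.
\]
By Eqs.~\eqref{tail} and \eqref{hat},
\[
Q(t)\ge\Big(\tr A^2-\frac CR\Big)\Pi-CR\lambda^{1/3}(\sigma+\eps^2)-C\lambda^{-2}(t\sigma+\eps^2)\,,
\]
with $C$ independent of $R$ and $\lambda$. By Eq.~\eqref{Pilow}, we can fix $R$ so large that the first term is at least $3c_0\sigma$, for some $c_0>0$. We then fix $\lambda$ so that $CR\lambda^{1/3}\le c_0$, and finally $t_0$ so that $C't_0\le\lambda$ and $C\lambda^{-2}t_0\le c_0$. None of these choices involves $N$ or $\eps$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:low}]
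Let $\nu_t=f_1^N(t)-f(t)$, and let $\Theta$ be the left-hand side of Eq.~\eqref{low}. We will use twice that, if $F$ is absolutely continuous and $F(0)=0$,
\begin{equation}
\label{parts}
\int_0^{s}\!\rmd t\,(s-t)\dot F(t)=\int_0^{s}\!\rmd t\,F(t)\,.
\end{equation}

\smallskip
\noindent\textit{Lower bound by $\eps^2$.} Since $\varrho_0$ is not constant, there are $k\in\bb Z^d\setminus\{0\}$ and $\vartheta\in\bb R$ such that $\Phi(x)=\cos(2\pi k\cdot x+\vartheta)$ satisfies $\langle f_0,\Phi\rangle>0$. By continuity, $\langle f(t),\Phi\rangle\ge c$ on some interval $[0,t_1]\subset[0,\tau]$. As $\bar\varphi$ is even, $\varphi*\Phi=(1-\kappa)\Phi$, with
\[
\kappa=\int\!\rmd y\,\bar\varphi(y)\big(1-\cos(2\pi\eps k\cdot y)\big)\le2\,.
\]
The ratio $\kappa/\eps^2$ is continuous and positive on $(0,1]$, and it has a positive limit as $\eps\to0$. Hence $\kappa\ge c\eps^2$. From the form of $\mc L_N$ and Eq.~\eqref{BGK},
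\[
\frac{\rmd}{\rmd t}\langle\nu_t,\Phi\rangle=\langle\nu_t,v\cdot\nabla\Phi-\kappa\Phi\rangle-\kappa\langle f(t),\Phi\rangle\,.
\]
Up to a constant factor, $\Phi$ and $v\cdot\nabla\Phi-\kappa\Phi$ are admissible in the definition of $\mathsf d$. We multiply by $t_1-t$, integrate over $[0,t_1]$, and use Eq.~\eqref{parts}. This gives $\kappa\le C\Theta$, and so
\begin{equation}
\label{low1}
\eps^2\le C\Theta\,.
\end{equation}

\smallskip
\noindent\textit{Lower bound by $\sigma$.} By exchangeability and Eqs.~\eqref{gain} and \eqref{chi},
\[
\frac{\rmd}{\rmd t}\langle\nu_t,\chi\rangle+\langle\nu_t,\chi\rangle=\bb E\int\!\rmd x\,\big[\varrho_N\chi(u_N)-\varrho_f\chi(u_f)\big].
\]
Let $\ell_t(x,v)=2v\cdot Au_f(x,t)-\chi(u_f(x,t))$. This function is affine in $v$, and
\[
\chi(u_N)=\chi(u_N-u_f)+\ell_t(x,u_N)\,,\qquad\chi(u_f)=\ell_t(x,u_f)\,.
\]
The right-hand side above is thus $Q(t)+\langle f_1^N(t),\varphi*\ell_t\rangle-\langle f(t),\ell_t\rangle$. That is,
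\[
Q(t)=\frac{\rmd}{\rmd t}\langle\nu_t,\chi\rangle+\langle\nu_t,\chi-\varphi*\ell_t\rangle-\langle\varphi*f(t)-f(t),\ell_t\rangle\,.
\]
The last term is at most $C\|B_t\|_1\le C\eps^2$ in absolute value. Since $u_f$ is bounded and Lipschitz in $x$, the functions $\chi$ and $\varphi*\ell_t$ are admissible in the definition of $\mathsf d$, up to a constant factor independent of $\eps$ and $t$. We multiply by $t_0-t$ and integrate over $[0,t_0]$. Lemma \ref{lem:Q} and Eq.~\eqref{parts} give
\[
\sigma\le C(\Theta+\eps^2)\,.
\]
Together with Eq.~\eqref{low1}, this proves Eq.~\eqref{low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound in Eq.~\eqref{two} is Theorem \ref{teo:main}. Since $\omega\ge1$, we have $\|f_j^N-f^{\otimes j}\|_\omega\ge\|f_1^N-f\|_\omega$, so the lower bound follows from Eqs.~\eqref{dcomp} and \eqref{low}.

The conditions on $\eps_N$ are sufficient by Eq.~\eqref{two}. Conversely, suppose that $f_1^N(t)\to f(t)$ weakly for every $t\le\tau$. The fourth moments are uniformly bounded by Eq.~\eqref{mom}, so the convergence also holds in $\mc W_2$. By Eq.~\eqref{dcomp}, $\mathsf d(f_1^N(t),f(t))$ is bounded and tends to zero for every $t$. By dominated convergence, the left-hand side of Eq.~\eqref{low} vanishes as $N\to\infty$. Hence $\eps_N\to0$ and $N\eps_N^d\to\infty$.
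\end{proof}

\end{document}
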